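\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[a4paper, total={6in,9in}]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cmin}{c_{\mathrm{min}}}
\newcommand{\cmax}{c_{\mathrm{max}}}
\newcommand{\tst}{t_{\mathrm{st}}}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\sech}{sech}

\title{\sc Stability of Stochastically Forced KdV Solitons without Modulation Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Westdorp and Hupkes for Korteweg-de Vries (KdV) solitons under deterministic and random multiplicative forcing. On time windows of fixed length we compare the solution with an exact soliton, which is replaced at the end of each window. A single scalar recursion then controls the weighted norm of the remainder, its energy and the soliton amplitude. No evolution equations for the modulation parameters are needed. The argument also removes a logarithm from the time scale and gives the sharp range of weights.
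\end{abstract}

\section{Introduction}

We consider the forced KdV equation
\begin{equation}\label{eq:skdv}
\d u=-(\partial_x^3u+2u\partial_xu)\,\d t+\epsilon f(t)u\,\d t+\sigma u\,\d W_t
\end{equation}
on the real line, with $\epsilon,\sigma\ge0$. The It\^o noise $W$ has spatial covariance $q(x-y)$, where $q\in H^1\cap L^1$. Without forcing, the equation has the solitons $\phi_c(x-ct)$, with
\[
\phi_c(x)=\tfrac{3c}{2}\sech^2(\sqrt c\,x/2),\qquad \|\phi_c\|_{L^2}^2=6c^{3/2}.
\]
For $\sigma=0$, the forcing multiplies $\|u\|_{L^2}^2$ by $\exp(2\epsilon\int_0^tf)$. A solution that starts at $\phi_{c_*}$ should therefore stay near a soliton of amplitude
\[
c_f(t)=c_*\exp\Big(\tfrac43\epsilon\int_0^tf(s)\,\d s\Big),
\]
which can be far from $c_*$.

\paragraph{Deterministic stability}
For $Y=L^p$ or $Y=H^s$, write $Y_a$ for the space with norm $\|g\|_{Y_a}=\|e^{ax}g\|_Y$. Pego and Weinstein \cite{PW} showed that the linearization
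\[
\cL_c=-\partial_x^3+c\partial_x-2\partial_x(\phi_c\,\cdot)
\]
generates an exponentially decaying flow on the functions in $L^2_a$ that are orthogonal to $\phi_c$ and to $\zeta_c(x)=\int_{-\infty}^x\partial_c\phi_c(y)\,\d y$. Mizumachi and Tzvetkov \cite{MT} observed that smoothing from $L^1_a$ controls the nonlinearity as soon as the perturbation is small in $L^2$. Large changes of amplitude for $\sigma=0$ were studied in \cite{WH2}.

\paragraph{Stochastic stability}
For $\epsilon=0$, de Bouard and Debussche \cite{dBD09} proved exponential bounds on the probability of leaving an $H^1$-neighborhood of the modulated soliton. Westdorp and Hupkes \cite{WH} treated both forcing terms in weighted spaces, allowing large changes of amplitude. Their proof derives It\^o equations for a global and a local modulation system, and compares the two through about a dozen stopping times. Recently, Holmer and Zhang \cite{HZ} obtained an exit bound of the form \eqref{eq:main} below in their study of reduced soliton dynamics. They take $\epsilon=0$, a smoother and exponentially localized noise kernel, and amplitudes near $c_*$. Their argument uses modulation equations, a weighted energy inequality and $H^1$-coercivity.

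\paragraph{Main result}
Let $T_yg=g(\cdot+y)$. As in \cite{WH}, we decompose the solution with $u(0)=\phi_{c_*}$ as
\begin{equation}\label{eq:decomp}
T_{\xi(t)}u(t)=\phi_{c(t)}+v(t),\qquad \langle v(t),\phi_{c(t)}\rangle=\langle v(t),\zeta_{c(t)}\rangle=0,
\end{equation}
where $(c,\xi)$ is continuous and starts at $(c_*,0)$. The exit time $\tst(\eta)$ is the supremum of those $t$ for which this decomposition exists and satisfies $\|v\|_{H^1_w}\le\eta$ on all of $[0,t]$. The setting S1 is that of \cite{WH} and is recalled in Section~\ref{sec:prelim}.

\begin{theorem}[See Section~\ref{sec:proof}]\label{thm:main}
Let $c_*,E>0$ and $0<w<\sqrt{c_*}\,e^{-2E/3}$, and assume S1. There are $C,\delta>0$, depending only on $c_*,E,w,q$, with the following property. If $\eta\in[0,1]$, $C\epsilon\le\eta$, $\sigma\geq0$, $T\ge1$ and $\epsilon\int_0^\infty|f|\,\d t\le E$, then
\begin{equation}\label{eq:main}
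\PP[\tst(\eta)<T]\le Ce^{-\delta/(\sigma^2T)}+CTe^{-\delta\eta^2/\sigma^2}.
\end{equation}
In particular, if also $C\sigma\le\eta$, then
\begin{equation}\label{eq:WH}
\PP[\tst(\eta)<T]\le CT\sigma^2\log(1/\sigma)+CTe^{-\delta\eta^2/\sigma^2}.
\end{equation}
For $\sigma=0$ the right-hand sides are read as zero. The same conclusions hold for any $w\in(0,\sqrt{c_*})$ if we fix $c_->w^2$, let $C,\delta$ depend on $c_-$, and admit only those $f$ with $c_f\ge c_-$ on $[0,T]$.
\end{theorem}

The bound \eqref{eq:WH} is \cite[Theorem 1.1]{WH}, apart from a necessary correction to the range of $w$. The April 2025 version of that theorem is stated for $w\le\sqrt{c_*}/3$, whereas its proof assumes $w<\frac13\sqrt{c_*}\,e^{-3E/2}$ (conditions S2 and C2 there). Our range contains the second for every $E$, and contains the first when $E<\frac32\log3$. In Section~\ref{sec:range} we show that \eqref{eq:WH} is false for $\sqrt{c_*}\,e^{-2E/3}\le w<\sqrt{c_*}$. Theorem~\ref{thm:main} thus covers every triple $(c_*,E,w)$ for which the printed statement is true. We do not discuss the separate approximation result \cite[Theorem 1.2]{WH}.

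\paragraph{Approach}
On each time window we subtract from $u$ an exact soliton of the unforced equation. The difference $z$ solves the linearized equation with small source terms. At the end of the window we choose a new soliton that restores the orthogonality conditions. This reset multiplies the weighted norm of $z$ by at most a fixed constant, which the linear decay absorbs if the windows are long enough. Moreover, it changes $\|z\|_{L^2}^2$ by an amount that is only \emph{quadratic} in the weighted norm. Summing squares over the windows therefore controls $\|z\|_{L^2}$. The amplitude can then be read off from $\|u\|_{L^2}^2=6c^{3/2}+\|v\|_{L^2}^2$. We never differentiate $c(t)$ or $\xi(t)$, and one stopping time suffices for the stability argument.

Several ingredients are due to others. Resetting the phase at fixed times was used by Gnann, Westdorp and van Winden \cite{GWW} for a damped and forced Schr\"odinger equation; see also \cite{Mac,vW}. Freezing $\cL_c$ on windows and the identity for $\|u\|_{L^2}^2$ above both appear in \cite{WH}, and our estimate of the nonlinearity is that of \cite{MT}. That a time-integrated bound on the weighted remainder avoids the logarithm was noted in \cite{HZ}. The contribution here is to reset amplitude and position together, and to use the quadratic cost of a reset in place of the modulation equations.

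\paragraph{Outline}
Section~\ref{sec:prelim} collects the setting and the linear tools, and Section~\ref{sec:mod} sets up the resetting procedure. We estimate the weighted norm in Section~\ref{sec:weighted}, and the energy and amplitude in Section~\ref{sec:global}. Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}, and Section~\ref{sec:range} treats the range of weights. Two standard stochastic lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Stochastic set-up}
We write $S(t)=e^{-t\partial_x^3}$ and work on a filtered probability space satisfying the usual conditions.
\begin{itemize}
\item[\textbf{S1}] \textit{The kernel $q\in H^1\cap L^1$ is even with $\hat q\ge0$, and $W$ is a cylindrical Wiener process with covariance $Q=q*\cdot$. The function $f$ is continuous with $|f|\le1$. The process $u$ is an adapted solution of}
\begin{equation}\label{eq:mild}
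u(t)=S(t)\phi_{c_*}+\int_0^tS(t-s)\big[-\partial_x(u^2)+\epsilon fu\big]\d s+\sigma\int_0^tS(t-s)[u\,\d W_s]
\end{equation}
\textit{with paths in $C(\R^+;H^1)$.}
\end{itemize}
As in \cite{WH}, the existence of such a solution is part of the setting; we refer to \cite{dBD07} and \cite[Section 2]{WH} for well-posedness.

Let $(e_j)$ be an orthonormal basis of $L^2$ and put $q_j=Q^{1/2}e_j$, so that $W=\sum_jq_j\beta_j$ with independent Brownian motions $\beta_j$. Parseval's identity gives $\sum_jq_j(x)q_j(y)=q(x-y)$. Since $|q|\le q(0)$, we have
\begin{equation}\label{eq:HS}
\sum_j\|gq_j\|_{L^2}^2=q(0)\|g\|_{L^2}^2,\qquad \sum_j\langle g,q_j\rangle^2\le q(0)\|g\|_{L^1}^2 .
\end{equation}

\begin{lemma}[See Appendix~\ref{app}]\label{lem:conv}
Let $a,L>0$ and $0<\theta<\frac14$. There is $\delta_0>0$ such that, for every progressively measurable $g$ with $\|g(s)\|_{H^\theta_a}\le1$, the process $\Psi(t)=\int_0^tS(t-s)[g(s)\,\d W_s]$ is continuous in $H^1_a$ and satisfies
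\[
\EE\exp\Big(\delta_0\sup_{t\le L}\|\Psi(t)\|_{H^1_a}^2\Big)\le2.
\]
\end{lemma}

\begin{lemma}[See Appendix~\ref{app}]\label{lem:u}
Assume S1. For $0<a<\sqrt{c_*}$, the paths of $u$ lie almost surely in $C(\R^+;H^1_a)$. In addition,
\begin{equation}\label{eq:mass}
\d\|u\|_{L^2}^2=\big(2\epsilon f+\sigma^2q(0)\big)\|u\|_{L^2}^2\,\d t+2\sigma\langle u^2,\d W_t\rangle .
\end{equation}
\end{lemma}

Set $m_t=2\sigma\int_0^t\langle u^2/\|u\|_{L^2}^2,\d W_s\rangle$, with $0/0=0$. By \eqref{eq:HS}, this martingale has quadratic variation $[m]_t\le4q(0)\sigma^2t$. Solving the linear equation \eqref{eq:mass} gives
\begin{equation}\label{eq:mass2}
\|u(t)\|_{L^2}^2=6c_f(t)^{3/2}e^{\Lambda_t},\qquad \Lambda_t=q(0)\sigma^2t+m_t-\tfrac12[m]_t .
\end{equation}

\paragraph{Linear stability tools}
In the first case of Theorem~\ref{thm:main} we put $c_-=c_*e^{-4E/3}$. In both cases we then have $w^2<c_-\le c_f\le c_*e^{4E/3}$ on $[0,T]$.
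\begin{itemize}
\item[\textbf{S2}] \textit{The interval $I=[\cmin,\cmax]$ satisfies $w^2<\cmin<c_-$ and $\cmax>c_*e^{4E/3}$.}
\end{itemize}
We work in the space
\[
X=H^1_w\cap H^1_{w/2},\qquad \|g\|_X=\|g\|_{H^1_w}+\|g\|_{H^1_{w/2}} .
\]
The second weight is used only to estimate $\langle z^2,\partial_x\phi_c\rangle$ in Section~\ref{sec:global}. Throughout Sections~\ref{sec:prelim}--\ref{sec:proof}, the letter $C$ denotes constants that are independent of $\epsilon,\sigma,\eta,T,f$ and of $c\in I$.

For $a>0$, the operator $e^{ax}S(t)e^{-ax}$ is a Fourier multiplier whose symbol has modulus $e^{a^3t-3atk^2}$. Hence, on bounded time intervals,
\begin{equation}\label{eq:airy}
\|S(t)g\|_{H^1_a}\le C\min\big\{\|g\|_{H^1_a},\ t^{-1/2}\|g\|_{L^2_a},\ t^{-3/4}\|g\|_{L^1_a}\big\}.
\end{equation}
The operator $B_c=c\partial_x-2\partial_x(\phi_c\,\cdot)$ is bounded from $H^1_a$ to $L^2_a$ and is Lipschitz in $c\in I$. The semigroup $U_c(t)=e^{\cL_ct}$ is determined by
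\begin{equation}\label{eq:U}
U_c(t)g=S(t)g+\int_0^tS(t-s)B_cU_c(s)g\,\d s .
\end{equation}
We use the singular Gr\"onwall inequality \cite[Lemma 7.1.1]{Henry}: if $h\ge0$ is integrable on $(0,L)$ and $h(t)\le At^{-\mu}+B\int_0^t(t-s)^{-1/2}h(s)\,\d s$ with $\mu\in\{0,\frac12\}$, then $h(t)\le C(B,L)At^{-\mu}$. Together with \eqref{eq:airy} and \eqref{eq:U}, it shows that on bounded time intervals
\begin{equation}\label{eq:Ubounds}
\begin{gathered}
\|U_c(t)g\|_{H^1_a}\le C\min\big\{\|g\|_{H^1_a},\ t^{-1/2}\|g\|_{L^2_a}\big\},\\
\|U_c(t)g-U_{c'}(t)g\|_{H^1_a}\le C|c-c'|\,\|g\|_{H^1_a},\qquad c,c'\in I.
\end{gathered}
\end{equation}

Let $\Pi_c$ be the projection onto $\{g:\langle g,\phi_c\rangle=\langle g,\zeta_c\rangle=0\}$ along the span of $\partial_x\phi_c$ and $\partial_c\phi_c$. The only stability result that we quote is the following linear one.

\begin{theorem}[\cite{PW}, in the form of {\cite[Proposition 2.2]{MT}}]\label{thm:PW}
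For $0<a<\sqrt c$, the projection $\Pi_c$ is bounded on $L^2_a$ and commutes with $U_c(t)$. There are $M_0,b>0$, depending on $a$ and $c$, such that $\|U_c(t)\Pi_cg\|_{L^2_a}\le M_0e^{-bt}\|g\|_{L^2_a}$ for all $t\ge0$ and $g\in L^2_a$.
\end{theorem}

\begin{lemma}\label{lem:contract}
Assume S2. For each $\gamma\in(0,1)$ there is an integer $\Delta\ge1$ such that $\|U_c(\Delta)\Pi_c\|_{X\to X}\le\gamma$ for all $c\in I$.
\end{lemma}
\begin{proof}
By \eqref{eq:Ubounds}, the operator $A_c=U_c(1)\Pi_c$ on $X$ is norm-continuous in $c$. By \eqref{eq:Ubounds} and Theorem~\ref{thm:PW}, its powers $A_c^n=U_c(1)U_c(n-1)\Pi_c$ tend to zero in norm for each $c$. Every point of $I$ thus has a neighborhood on which $\|A_c^n\|\le\gamma$ for some $n$, and hence for all multiples of $n$. Choose a finite subcover and let $\Delta$ be the product of the corresponding integers.
\end{proof}

\section{Modulation system}\label{sec:mod}

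We first determine the cost of restoring the orthogonality conditions. The key point is the quadratic bound \eqref{eq:quad}.

\begin{lemma}\label{lem:reset}
Assume S2. There are $r_0\in(0,1]$, $K\ge1$ and a continuous map $(c,z)\mapsto(c',y)$, defined for $c\in I$ and $\|z\|_X\le r_0$, such that $v=T_y(\phi_c+z)-\phi_{c'}$ is orthogonal to $\phi_{c'}$ and $\zeta_{c'}$ and
\begin{equation}\label{eq:lip}
|c'-c|+|y|+\|v\|_X\le K\|z\|_X .
\end{equation}
If $z\in L^2$, then also
\begin{equation}\label{eq:quad}
\big|\|v\|_{L^2}^2-\|z\|_{L^2}^2\big|\le K\|z\|_X^2 .
\end{equation}
The pair $(c',y)$ is the only solution of the orthogonality conditions in a ball of fixed radius around $(c,0)$. In particular, it equals $(c,0)$ when $z=\Pi_cz$.
\end{lemma}
\begin{proof}
For $c'>w^2$, the function $T_{-y}\phi_{c'}$ depends smoothly on $(c',y)$ in $X\cap L^2_{-w}$, and $T_{-y}\zeta_{c'}$ does so in $L^2_{-w}$. With $\psi=\phi_c-T_{-y}\phi_{c'}$ we have $v=T_y(z+\psi)$, and the conditions read
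\[
\langle z+\psi,T_{-y}\phi_{c'}\rangle=\langle z+\psi,T_{-y}\zeta_{c'}\rangle=0 .
\]
They hold at $z=0$, $(c',y)=(c,0)$. The Jacobian with respect to $(c',y)$ at this point is triangular, with both diagonal entries equal to $-\langle\phi_c,\partial_c\phi_c\rangle=-\frac92\sqrt c$. The implicit function theorem and the compactness of $I$ give the map, its uniqueness, and $|c'-c|+|y|\le C\|z\|_X$. Consequently $\|\psi\|_X+\|\psi\|_{L^2_{-w}}\le C\|z\|_X$. Now \eqref{eq:lip} follows from $\|T_y\|_{X\to X}\le e^{w|y|}$, and \eqref{eq:quad} from
\[
\big|\|v\|_{L^2}^2-\|z\|_{L^2}^2\big|=|\langle2z+\psi,\psi\rangle|\le\|2z+\psi\|_{L^2_w}\|\psi\|_{L^2_{-w}}.\qedhere
\]
\end{proof}

\paragraph{Resetting procedure}
Fix $\Delta$ from Lemma~\ref{lem:contract} with $\gamma=1/(4K)$, and put $t_n=n\Delta$. Let $r\in(0,r_0]$ be a radius, to be chosen in Section~\ref{sec:weighted}. We start from $(c_0,\xi_0)=(c_*,0)$. Given $\mathcal F_{t_n}$-measurable $(c_n,\xi_n)$, define on the window $[t_n,t_{n+1}]$
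\[
y_n(t)=\xi_n+c_n(t-t_n),\qquad z_n(t)=T_{y_n(t)}u(t)-\phi_{c_n}.
\]
By Lemma~\ref{lem:u}, $z_n$ is continuous in $X\cap H^1$. We continue as long as $t<T$ and
\begin{equation}\label{eq:boot}
\cmin<c_n<\cmax,\qquad \|z_n(t)\|_X<r,\qquad \|z_n(t)\|_{L^2}<r .
\end{equation}
Applying Lemma~\ref{lem:reset} to $(c_n,z_n(t))$ gives the decomposition \eqref{eq:decomp}, with $c(t)=c'$ and $\xi(t)=y_n(t)+y$. If the procedure has not stopped on $[t_n,t_{n+1}]$, we open the next window with $(c_{n+1},\xi_{n+1})=(c(t_{n+1}),\xi(t_{n+1}))$. Thus
\begin{equation}\label{eq:start}
z_0(0)=0,\qquad z_n(t_n)=v(t_n)=\Pi_{c_n}z_n(t_n).
\end{equation}
By the uniqueness in Lemma~\ref{lem:reset}, the pair $(c(t),\xi(t))$ is continuous across the resets, and it is the only continuous solution of \eqref{eq:decomp} that starts at $(c_*,0)$.

Let $\tau\le T$ be the stopping time at which the procedure ends, let $\ell$ be the index of the last window opened, and put $J_n=[t_n,t_{n+1}\wedge\tau]$ for $n\le\ell$. Either $\tau=T$, or \eqref{eq:boot} fails at $(n,t)=(\ell,\tau)$. The last interval $J_\ell$ may be a single point. On every other $J_n$, and on $J_\ell$ if it has positive length, \eqref{eq:boot} holds with non-strict inequalities. When the window is understood we write $z=z_n$ and $\phi=\phi_{c_n}$.

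\paragraph{Local equation}
Put $\widetilde W_t=\int_0^tT_{y(s)}\d W_s$, where $y=y_n$ on $[t_n,t_{n+1}\wedge\tau)$ and $y=0$ from time $\tau$ on. Translations are orthogonal on $L^2$ and commute with $Q$, so by L\'evy's theorem $\widetilde W$ is again a Wiener process with covariance $Q$. The shift $y_n$ is $\mathcal F_{t_n}$-measurable and affine in $t$, so it produces no It\^o correction. Using $-\phi'''+c_n\phi'-(\phi^2)'=0$, we find on $J_n$ that
\begin{equation}\label{eq:z}
\d z=\big[\cL_{c_n}z-2z\partial_xz+\epsilon f(\phi+z)\big]\d t+\sigma(\phi+z)\,\d\widetilde W_t
\end{equation}
in the weak sense, and hence also in the mild sense with respect to $S(t)$.

For each of the at most $2T$ indices $0\le n\le T/\Delta$, we introduce
\[
\Psi_n(t)=\int_{t_n}^tS(t-s)\big[1_{s<\tau}(\phi+z)\,\d\widetilde W_s\big],\qquad N_n=\sup_{t_n\le t\le t_{n+1}}\|\Psi_n(t)\|_X .
\]
The function $1_{s<\tau}(\phi+z)$ is bounded in $X$ by a constant independent of $r$. Lemma~\ref{lem:conv} with $a=w$ and $a=w/2$, together with the Cauchy--Schwarz inequality, therefore gives a constant $\delta_1>0$ such that
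\begin{equation}\label{eq:N}
\EE\,e^{\delta_1N_n^2}\le2 .
\end{equation}
We measure the total forcing on the $n$-th window by
\[
F_n=\epsilon\int_{t_n}^{t_{n+1}}|f(s)|\,\d s+\sigma N_n .
\]

\section{Weighted norm control}\label{sec:weighted}

In this section we bound $Z_n=\sup_{t\in J_n}\|z_n(t)\|_X$ in terms of the forcing. The argument is pathwise.

\begin{proposition}\label{prop:weighted}
Assume S1 and S2. The radius $r$ can be chosen, independently of $\epsilon,\sigma,T,f$, such that almost surely
\[
\max_{n\le\ell}Z_n\le C\max_{n\le\ell}F_n,\qquad \sum_{n\le\ell}Z_n^2\le C\sum_{n\le\ell}F_n^2 .
\]
\end{proposition}
\begin{proof}
The constants in this proof do not depend on $r$. Write $V_n=\|z_n(t_n)\|_X$ and suppose that $J_n$ has positive length. By \eqref{eq:z} and \eqref{eq:U}, the deviation $p(t)=z_n(t)-U_{c_n}(t-t_n)z_n(t_n)$ from the linear flow satisfies
\[
p(t)=\int_{t_n}^tS(t-s)\big[B_{c_n}p-2z\partial_xz+\epsilon f(\phi+z)\big]\d s+\sigma\Psi_n(t),\qquad t\in J_n.
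\]
For $a\in\{w,w/2\}$ we have $\|z\partial_xz\|_{L^1_a}\le\|z\|_{L^2}\|\partial_xz\|_{L^2_a}\le CrZ_n$. We estimate the three terms in brackets by the $L^2_a$, $L^1_a$ and $H^1_a$ bounds in \eqref{eq:airy}, respectively, and obtain
\[
\|p(t)\|_X\le C\int_{t_n}^t(t-s)^{-1/2}\|p(s)\|_X\,\d s+C(rZ_n+F_n).
\]
The singular Gr\"onwall inequality and \eqref{eq:Ubounds} now give a constant $C_1\ge1$ with
\[
\sup_{J_n}\|p\|_X\le C_1(rZ_n+F_n),\qquad Z_n\le C_1(V_n+rZ_n+F_n).
\]
Fix $r=\min\{r_0,(8KC_1^2)^{-1}\}$. Then
\[
Z_n\le2C_1(V_n+F_n),
\]
which is trivially also true if $J_n$ is a point. For $n<\ell$, we combine \eqref{eq:lip}, \eqref{eq:start} and the choice of $\Delta$ to find
\[
V_{n+1}\le K\|z_n(t_{n+1})\|_X\le\tfrac14V_n+KC_1(rZ_n+F_n)\le\tfrac12V_n+CF_n .
\]
Since $V_0=0$, it follows that $Z_n\le C\sum_{j\le n}2^{j-n}F_j$. Both claims are now instances of Young's convolution inequality.
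\end{proof}

\section{Global control}\label{sec:global}

It remains to control the other two quantities in \eqref{eq:boot}. We introduce the martingale
\[
M_t=2\sigma\int_0^{t\wedge\tau}\langle(\phi+z)z,\d\widetilde W_s\rangle .
\]
By \eqref{eq:HS} and $\|(\phi+z)z\|_{L^1}\le\|\phi+z\|_{L^2}\|z\|_{L^2}\le C$, it satisfies $[M]_t\le C\sigma^2t$. All accumulated errors are collected in
\[
R=\sigma^2T+\sum_{n\le T/\Delta}F_n^2+\sup_{t\le T}|M_t|+\sup_{t\le T}|m_t| .
\]

\begin{proposition}\label{prop:global}
Assume S1, S2 and $\epsilon\int_0^\infty|f|\,\d t\le E$. Almost surely, for all $n\le\ell$ and $t\in J_n$,
\[
\|z_n(t)\|_{L^2}^2\le CR,\qquad\text{and}\qquad \big|c_n^{3/2}-c_f(t_n)^{3/2}\big|\le CR\quad\text{if }R\le1.
\]
\end{proposition}
\begin{proof}
Within a window we have $\|z\|_{L^2}^2=\|u\|_{L^2}^2-2\langle z,\phi\rangle-\|\phi\|_{L^2}^2$. We differentiate the first term by \eqref{eq:mass}, and the second by testing \eqref{eq:z} against $\phi$. Since $\cL_{c_n}^*\phi=\phi'''-c_n\phi'+2\phi\phi'=0$, the result is
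\[
\d\|z\|_{L^2}^2=\Big[-2\langle z^2,\phi'\rangle+2\epsilon f\langle z,\phi\rangle+2\epsilon f\|z\|_{L^2}^2+\sigma^2q(0)\|\phi+z\|_{L^2}^2\Big]\d t+\d M_t .
\]
As $w^2<\cmin$, we have $|\phi'(x)|\le Ce^{wx}$ and $\|\phi\|_{L^2_{-w}}\le C$. Hence
\[
|\langle z^2,\phi'\rangle|\le C\|z\|_{L^2_{w/2}}^2\le CZ_n^2,\qquad |\langle z,\phi\rangle|\le CZ_n .
\]
The first two terms thus contribute at most $C(Z_n^2+F_nZ_n)$ over $J_n$. By \eqref{eq:quad}, the reset at the end of the window adds at most $KZ_n^2$. We sum over the windows and apply Proposition~\ref{prop:weighted} to obtain
\[
\|z_n(t)\|_{L^2}^2\le CR+2\epsilon\int_0^t|f(s)|\,\|z(s)\|_{L^2}^2\,\d s .
\]
Gr\"onwall's inequality gives $\|z_n(t)\|_{L^2}^2\le Ce^{2E}R$.

For the amplitude, the orthogonality in \eqref{eq:start} and the formula \eqref{eq:mass2} yield
\[
6c_n^{3/2}=6c_f(t_n)^{3/2}e^{\Lambda_{t_n}}-\|z_n(t_n)\|_{L^2}^2 .
\]
The second claim follows, because $|\Lambda_{t_n}|\le CR$ and $c_f\le\cmax$.
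\end{proof}

\section{Nonlinear stability}\label{sec:proof}

We now combine the two propositions on a single event of high probability.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa\in(0,1]$ be a small constant and assume $\epsilon\le\kappa\eta$. We may also assume $\sigma^2T\le\kappa$, since otherwise \eqref{eq:main} holds for $C\ge e^{\delta/\kappa}$. With $n$ ranging over $0\le n\le T/\Delta$, consider the event
\[
\mathcal G=\Big\{\sigma\max_nN_n\le\kappa\eta,\quad \sigma^2\sum_nN_n^2\le\kappa,\quad \sup_{t\le T}|M_t|\le\kappa,\quad \sup_{t\le T}|m_t|\le\kappa\Big\}.
\]
On $\mathcal G$ we have $F_n\le(\Delta+1)\kappa\eta$. Since $\epsilon\int_{t_n}^{t_{n+1}}|f|\le\epsilon\Delta$ and these integrals sum to at most $E$, we also have
\[
\sum_nF_n^2\le2\epsilon\Delta E+2\kappa\le C\kappa,
\]
so that $R\le C\kappa$. For small $\kappa$, Propositions~\ref{prop:weighted} and~\ref{prop:global} give
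\[
\|z_n(t)\|_X\le C\kappa\eta,\qquad \|z_n(t)\|_{L^2}^2\le C\kappa,\qquad \big|c_n^{3/2}-c_f(t_n)^{3/2}\big|\le C\kappa
\]
for all $n\le\ell$ and $t\in J_n$, with $C$ independent of $\kappa$. By S2, the values $c_f(t_n)$ keep a fixed distance from the endpoints of $I$. We can therefore fix $\kappa$ so small that these bounds imply \eqref{eq:boot} and that $KC\kappa\le1$. Then \eqref{eq:boot} does not fail at $(\ell,\tau)$, so $\tau=T$. By \eqref{eq:lip} we have $\|v(t)\|_{H^1_w}\le\eta$ on $[0,T]$. Hence $\tst(\eta)\ge T$ on $\mathcal G$.

If $\sigma=0$, then $\mathcal G$ is certain. For $\sigma>0$, a union bound and \eqref{eq:N} give
\[
\PP\big[\sigma\max_nN_n>\kappa\eta\big]\le4Te^{-\delta_1\kappa^2\eta^2/\sigma^2}.
\]
Convexity of the exponential and \eqref{eq:N} give $\EE\exp\big(\frac{\delta_1}{2T}\sum_nN_n^2\big)\le2$, and so
\[
\PP\Big[\sigma^2\sum_nN_n^2>\kappa\Big]\le2e^{-\delta_1\kappa/(2\sigma^2T)}.
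\]
Finally, $[M]_T$ and $[m]_T$ are at most $C\sigma^2T$. By the exponential martingale inequality, each of the last two conditions in $\mathcal G$ fails with probability at most $2e^{-\kappa^2/(2C\sigma^2T)}$. This proves \eqref{eq:main}. The bound \eqref{eq:WH} follows after enlarging $C$, since $e^{-\delta/s}\le s/\delta$ for $s>0$, and $\log(1/\sigma)\ge1$ when $C\ge e$ and $C\sigma\le1$.
\end{proof}

\section{Range of weights}\label{sec:range}

The restriction on $w$ reflects the fact that $\phi_c\in L^2_w$ only for $c>w^2$.

\begin{proposition}\label{prop:sharp}
Assume S1, let $0<w<\sqrt{c_*}$, and fix $\epsilon,\eta>0$, $f$ and $t_*>0$. If $c_f(t_*)<w^2$, then $\PP[\tst(\eta)\le t_*]\to1$ as $\sigma\to0$. If $c_f(t_*)\le w^2$ and $\sigma=0$, then $\tst(\eta)\le t_*$.
\end{proposition}
\begin{proof}
Suppose that $\tst(\eta)>t_*$. Then $v(t_*)\in L^2_w$, while $u(t_*)\in L^2_w$ by Lemma~\ref{lem:u}. Hence $\phi_{c(t_*)}\in L^2_w$, which means that $c(t_*)>w^2$. Orthogonality and \eqref{eq:mass2} give
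\[
6w^3<\|\phi_{c(t_*)}\|_{L^2}^2\le\|u(t_*)\|_{L^2}^2=6c_f(t_*)^{3/2}e^{\Lambda_{t_*}}.
\]
Both claims follow, since $\Lambda_{t_*}$ vanishes for $\sigma=0$ and tends to zero in probability as $\sigma\to0$.
\end{proof}

For any $\epsilon>0$ there is a continuous, compactly supported $f$ with $-1\le f\le0$ and $\epsilon\int|f|=E$. For this $f$ we have $c_f(t_*)=c_*e^{-4E/3}$ when $t_*$ is large. Taking $T=t_*+1$, we see that \eqref{eq:WH} fails for small $\sigma>0$ if $\sqrt{c_*}\,e^{-2E/3}<w<\sqrt{c_*}$, whatever the constants. At $w=\sqrt{c_*}\,e^{-2E/3}$ it fails for $\sigma=0$.

\appendix
\section{Technical proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Put $h=e^{ax}g$. The identity $\sum_jq_j(x)q_j(y)=q(x-y)$ shows that $\sum_j|\widehat{hq_j}|^2$ is a constant multiple of $|\hat h|^2*\hat q$. For $0<t\le L$ we have
\[
(1+k^2)e^{-6atk^2}\le Ct^{\theta-1}(1+k^2)^\theta\le Ct^{\theta-1}\big(1+(k-l)^2\big)^\theta(1+l^2)^\theta .
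\]
Therefore
\[
\sum_j\|S(t)[gq_j]\|_{H^1_a}^2\le Ct^{\theta-1}\|h\|_{H^\theta}^2\int_\R(1+l^2)^\theta\hat q(l)\,\d l\le Ct^{\theta-1}.
\]
The integral is finite by the Cauchy--Schwarz inequality, because $q\in H^1$ and $\theta<\frac14$.

With $\alpha=\theta/4$, the factorization formula \cite[Section 5.3]{DPZ} reads
\[
\Psi(t)=\frac{\sin\pi\alpha}{\pi}\int_0^t(t-s)^{\alpha-1}S(t-s)Y(s)\,\d s,\qquad Y(s)=\int_0^s(s-s')^{-\alpha}S(s-s')[g(s')\,\d W_{s'}].
\]
For fixed $s\le L$, the variable $Y(s)$ is the terminal value of an $H^1_a$-valued stochastic integral with quadratic variation at most $C\int_0^Lt^{\theta/2-1}\d t<\infty$. The Burkholder--Davis--Gundy inequality holds with a constant of order $\sqrt p$ \cite{Seidler}, so $\EE\|Y(s)\|_{H^1_a}^p\le(C\sqrt p)^p$ for $p\ge2$. For $p\ge2/\alpha$, H\"older's inequality shows that $\Psi$ is continuous in $H^1_a$, with $\sup_{t\le L}\|\Psi(t)\|_{H^1_a}\le C\|Y\|_{L^p(0,L;H^1_a)}$ and $C$ independent of $p$. Thus
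\[
\EE\sup_{t\le L}\|\Psi(t)\|_{H^1_a}^p\le(C\sqrt p)^p
\]
for these $p$, and hence for all $p\ge2$. Summing the exponential series completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:u}]
We follow Kato \cite{Kato}; compare also \cite{MT,HZ}. The constants in this proof may depend on $\epsilon$ and $\sigma$. Let $\rho$ be smooth and bounded, with bounded derivatives. Mollify \eqref{eq:skdv} in $x$, apply It\^o's formula, and integrate by parts in the dispersive term. Since $u\in C(\R^+;H^1)$, we can then remove the mollifier and obtain
\[
\d\int\rho u^2=\Big[\int\big(-3\rho'u_x^2+\rho'''u^2+\tfrac43\rho'u^3\big)+\big(2\epsilon f+\sigma^2q(0)\big)\int\rho u^2\Big]\d t+2\sigma\langle\rho u^2,\d W_t\rangle .
\]
The choice $\rho=1$ gives \eqref{eq:mass}.

Next, pick $a'\in(a,\sqrt{c_*})$ with $\theta=1-a/a'<\frac14$, and take $\rho_k=(e^{-2a'x}+1/k)^{-1}$. We have $0\le\rho_k'\le C\rho_k$ and $|\rho_k'''|\le C\rho_k$ uniformly in $k$. It follows that
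\[
\exp\Big(-C\int_0^t\big(1+\|u(s)\|_{L^\infty}\big)\d s\Big)\int\rho_ku(t)^2
\]
is a non-negative local supermartingale. Its supremum exceeds $\lambda$ with probability at most $\|\phi_{c_*}\|_{L^2_{a'}}^2/\lambda$. Since $\rho_k\uparrow e^{2a'x}$, we conclude that $u$ is almost surely locally bounded in $L^2_{a'}$. It is then locally bounded in $H^\theta_a$, by the interpolation inequality
\[
\|g\|_{H^\theta_a}\le C\|g\|_{H^1}^{\theta}\|g\|_{L^2_{a'}}^{1-\theta}.
\]
This inequality follows from the unweighted one by a partition of unity at unit scale and H\"older's inequality.

We now inspect \eqref{eq:mild}. The first term is continuous in $H^1_a$, since $\phi_{c_*}\in H^1_a$. So is the deterministic integral, by \eqref{eq:airy} and $\|\partial_x(u^2)\|_{L^1_a}\le2\|u\|_{L^2_a}\|u_x\|_{L^2}$. For the stochastic integral, apply Lemma~\ref{lem:conv} to $g=k^{-1}u\,1_{\{\|u\|_{H^\theta_a}\le k\}}$. On any bounded time interval we have $kg=u$ with probability tending to one as $k\to\infty$, so this integral is continuous in $H^1_a$ as well.
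\end{proof}

\end{document}
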